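\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\co}{\colon}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}

\begin{document}

\title[Del Pezzo surfaces and Castelnuovo's argument]
{Del Pezzo surfaces with a nonrational singularity via Castelnuovo's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's classification, over perfect fields, of the
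normal del Pezzo surfaces of base number one that have a nonrational singularity.
A single inequality on the minimal resolution shows both that the horizontal
exceptional curve is a section and that the required contractions exist as
projective schemes. The argument is the same in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

A proper normal surface $Z$ is \emph{del Pezzo} if $K_Z^2>0$ and $K_Z$ has
negative degree on every curve, intersections being taken in the sense of Mumford
\cite{Mumford 1961}. Neither projectivity nor the $\QQ$-Gorenstein property is
part of the definition. The cone over a smooth plane cubic shows that such a
surface can have a nonrational singularity.

The Gorenstein surfaces of this kind were found by Hidaka and Watanabe
\cite{Hidaka; Watanabe 1981}. Over the complex numbers, B\u{a}descu
\cite{Badescu 1983} treated the $\QQ$-Gorenstein ones, and Fujisawa
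\cite{Fujisawa 1995} and Cheltsov \cite{Cheltsov 1997} the general case.
Schr\"oer \cite{Schroeer 2001} gave the classification for base number one over
any perfect field. Related later work is due to Ohta and Okawa
\cite{Ohta; Okawa 2018}, on ruled surfaces with big anticanonical class, and to
Palka and Pe{\l}ka (\cite{Palka; Pelka 2024}, Section 3), on del Pezzo surfaces
that are not log terminal.

The purpose of this note is to reprove the main result of \cite{Schroeer 2001},
which is Theorems 5.2 and 5.3 there and Theorem \ref{classification} here. It
says that each del Pezzo surface of base number one with a nonrational
singularity is linked to a contracted $\PP^1$-bundle by generalized elementary
transformations, that all surfaces along the way are del Pezzo, and that an
explicit inequality decides whether the sequence can be continued.

The original proof, the only one I know in this generality, has three substantial
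steps. The horizontal exceptional curve is shown to be a section by means of
Picard schemes, the Hurwitz formula and the Frobenius map. Contractibility and
projectivity are taken from \cite{Schroeer 2000}, which uses Picard schemes of
infinitesimal neighborhoods, Fujita's vanishing theorem and the Fujita--Zariski
theorem. Finally, the self-intersection of the section is estimated inductively
with continued fractions. In our proof of the classification none of these tools
appears. The first two steps both come from the one-line inequality in Lemma
\ref{key}, and the third is the adjunction formula \eqref{adjunction}. Apart from
basic facts on surfaces, we quote only the Enriques criterion for ruledness, which
the original proof needs too.

Several ingredients are old. Bounding the horizontal exceptional curves by
adjunction and the degree on a fiber is a familiar device; compare
\cite{Hidaka; Watanabe 1981}. Our contractions follow the proof of Castelnuovo's
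criterion (\cite{Hartshorne 1977}, Theorem V.5.7), with Artin's choice of the
divisor \cite{Artin 1962}, and with components handled one at a time as in
Laufer's computation sequences \cite{Laufer 1972}. Normal ruled surfaces were
studied by Sakai \cite{Sakai 1988}. The transformations and formulas of Section
\ref{transformations} are Schr\"oer's; we derive them by the usual toric
computation and the classical division into free and satellite points. The point
of this note is that the inequality bounding the horizontal curve, when applied to
\emph{nonreduced} divisors, makes Castelnuovo's argument work although the
singularity is not rational.

The last section, which is not needed for the classification, recovers the
structure theorem \cite{Schroeer 2001}, Theorem 2.2 under its original, weaker
hypothesis. We do not revisit the application to anticanonical models.

\section{Negative definite curves on ruled surfaces}

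We begin with conventions. The ground field $k$ is perfect, of any characteristic.
A \emph{surface} is a proper normal 2-dimensional $k$-scheme $X$ with
$H^0(\O_X)=k$. Its \emph{base number} $\rho(X)$ is the rank of $\Pic(X)$ modulo
numerical equivalence. Degrees and Euler characteristics are computed over $k$. A
\emph{contraction} is a birational morphism of surfaces. It is determined by its
exceptional curve, and any morphism contracting this curve factors through it.
Recall that smooth surfaces are projective, and that $K_X\cdot C\geq 0$ for each
exceptional curve $C$ on a minimal resolution $X$.

Let $E$ be a reduced negative definite curve on a smooth surface $X$. For a
$\QQ$-divisor $A$, let $A^E$ be the unique $\QQ$-divisor that is orthogonal to all
components of $E$ and for which $A^E-A$ is supported on $E$. By negative
definiteness, $A^E-A$ is effective if $A$ is nef, and its support is all of $E$ if
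$A$ is ample. If there is a contraction $f$ with exceptional curve $E$, then $A^E$
is Mumford's pullback $f^*f_*A$.

By a \emph{ruling} on a surface $X$ we mean a morphism $p\co X\ra B$ onto a smooth
curve \emph{of genus $g>0$} whose geometric generic fiber is a projective line.
Let $F$ be the $\QQ$-divisor $p^*(b)/\deg(b)$; its numerical class does not depend
on the closed point $b\in B$. A divisor is \emph{vertical} if it is supported on
fibers, and an integral curve dominating $B$ is \emph{horizontal}. Vertical curves
containing no entire fiber are negative definite.

For the rest of this section, $X$ is a smooth surface with a ruling, and $K=K_X$.
Over the algebraic closure, $X$ is an iterated blowing-up of a $\PP^1$-bundle, so
$K\cdot F=-2$ and $R^1p_*\O_X=0$. The first two lemmas are standard.

\begin{lemma}
\label{vertical}
Let $V>0$ be a vertical divisor, and let $H$ be either zero or a section. Then
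$H^1(\O_V)=0$ and $(K+H+V)\cdot V<0$.
\end{lemma}

\proof
The map $p_*\O_X\ra p_*\O_H$ is surjective, so $R^1p_*\O_X(-H)=0$. The functor
$R^1p_*$ is right exact, hence both $\O_V$ and $\O_V(-H)$ have vanishing $H^1$. By
Riemann--Roch, $-(K+H+V)\cdot V=\chi(\O_V)+\chi(\O_V(-H))\geq h^0(\O_V)>0$.
\qed

\begin{lemma}
\label{bundle}
If $H\subset X$ is a section, then $X$ arises from a $\PP^1$-bundle over $B$ by a
sequence of blowing-ups of closed points that is an isomorphism near $H$.
\end{lemma}

\proof
Let $b\in B$ have degree $d$. The section meets exactly one component $C$ of the
fiber $X_b$. This component has multiplicity one and contains a regular
$\kappa(b)$-rational point, so $\chi(\O_C)\leq d$. If $X_b$ is reducible, then
$C^2<0$, and
$$
K\cdot C=-2\chi(\O_C)-C^2>-2d=K\cdot X_b.
$$
So $K$ is negative on some other component, which we blow down by Castelnuovo's
criterion. Eventually each fiber is an integral curve with $H^1(\O)=0$ and a
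regular rational point, that is, a projective line.
\qed

\medskip
Call a reduced negative definite curve $E\subset X$ \emph{admissible} if
$$
K\cdot F^E<0\qquad\text{and}\qquad K\cdot C\geq 0
\text{ for all components } C\subset E.
$$
Here is the inequality on which the paper rests.

\begin{lemma}
\label{key}
Let $G$ be an effective divisor supported on an admissible curve $E$. If
$G\cdot F\geq 2$, then $(K+G)\cdot C<0$ for some component $C$ of $G$.
\end{lemma}

\proof
On the components of $E$ not occurring in $G$, the divisor $K+G$ has nonnegative
degree. If the same held on the components of $G$, then $F^E-F\geq 0$ would give
$$
0>K\cdot F^E=(K+G)\cdot F^E\geq (K+G)\cdot F=G\cdot F-2\geq 0,
$$
which is absurd.
\qed

\begin{proposition}
\label{contraction}
Let $E\subset X$ be a reduced negative definite curve with $e$ components that is
vertical or admissible. Then:
\begin{enumerate}
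\item[(i)] The sum $H$ of the horizontal components of $E$ is zero or a section.
\item[(ii)] The contraction $f\co X\ra Z$ of $E$ exists, $Z$ is projective, and
$\rho(Z)=\rho(X)-e$.
\item[(iii)] The set of nonrational singularities of $Z$ is $f(H)$.
\end{enumerate}
\end{proposition}

\proof
(i) We may assume that $E$ is admissible. Let $C$ be a component of $H$. Its
geometric components dominate a curve of positive genus, so $H^1(\O_C)$ is a
nonzero vector space over the field $H^0(\O_C)$. Hence
$$
(K+H)\cdot C\geq (K+C)\cdot C=-2\chi(\O_C)\geq 0.
$$
Lemma \ref{key} now gives $H\cdot F\leq 1$. So $H=0$, or $H\ra B$ is finite and
birational and therefore an isomorphism.

(ii) We first combine Lemmas \ref{vertical} and \ref{key}.

\begin{claim}
If $G>H$ is a divisor supported on $E$, then $(K+G)\cdot C<0$ for some component
$C$ of $G-H$.
\end{claim}

If $G-H$ is vertical, this follows from Lemma \ref{vertical} with $V=G-H$.
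Otherwise $H$ is a section and $G\geq 2H$. Then $G$ and $G-H$ have the same
components, and Lemma \ref{key} applies. This proves the claim.

Now let $A$ be any ample divisor on $X$. Put $L=A^E$ and $D=L-A$. Replacing $A$ by
a multiple, we make $D$ integral; then $D\geq E\geq H$. If $H$ is a section, we add
to $A$ the pullback of a suitable divisor of degree zero on $B$, so that $L$
becomes linearly trivial on $H$. This is possible because $L\cdot H=0$, and it
affects neither $D$ nor ampleness. After passing to a further multiple, $A$ is very
ample and $H^1(\O_X(A))=0$.

The claim yields a chain of divisors
$$
D=G_0>G_1>\ldots>G_t=H
$$
in which each $C_j=G_j-G_{j+1}$ is an integral curve with $(K+G_j)\cdot C_j<0$.
Consider the exact sequences
$$
0\lra\O_X(L-G_j)\lra\O_X(L-G_{j+1})\lra\O_{C_j}(L-G_{j+1})\lra 0.
$$
The sheaf on the right has degree
$(C_j-G_j)\cdot C_j>(C_j+K)\cdot C_j=\deg\omega_{C_j}$, so its $H^1$ vanishes by
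duality. Starting from $L-G_0=A$, we get $H^1(\O_X(L-G_j))=0$ for all $j$. Thus
\begin{equation}
\label{lifting}
H^0(\O_X(L))\lra H^0(\O_{G_j}(L))\quad\text{is surjective for }0\leq j\leq t.
\end{equation}

Let $E'$ be a connected component of $E$. There is an index $j$ such that the part
of $G_j$ lying on $E'$ is a single integral curve $C$ with $H^0(\O_C(L))\neq 0$.
Indeed, if $E'$ is not vertical, take $j=t$ and $C=H$. If $E'$ is vertical, take
the last $j$ for which $G_j$ meets $E'$, and $C=C_j$. In this case
$(K+C)\cdot C=(K+G_j)\cdot C<0$, so $\chi(\O_C(L))=\chi(\O_C)>0$.

Extend a nonzero section of $\O_C(L)$ by zero to the rest of $G_j$, and lift it by
\eqref{lifting}. We obtain a member of $|L|$ that does not contain $C$. It has
degree zero on each component of $E'$, so it is disjoint from $C$, hence from the
neighbors of $C$, and so on. Therefore $|L|$ has no base point on $E$. It has none
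outside $E$ either, because it contains $D+|A|$. Since $L$ is positive on all
integral curves not in $E$, the Stein factorization of the morphism given by $|L|$
is the contraction $f\co X\ra Z$ of $E$. The surface $Z$ is projective, and
$\O_X(L)$ comes from $\Pic(Z)$.

As $A$ runs through the ample divisors, the classes $A^E$ span the orthogonal
complement of the components of $E$ in the rational N\'eron--Severi space of $X$.
Hence $f^*\Pic(Z)$ spans this complement, and $\rho(Z)=\rho(X)-e$.

(iii) Apply the theorem on formal functions. By Lemma \ref{vertical}, the sheaf
$R^1f_*\O_X$ vanishes at the images of the vertical connected components of $E$. If
$H$ is a section, the stalk at $f(H)$ surjects onto $H^1(\O_H)\neq 0$.
\qed

\section{The ruling attached to a nonrational singularity}

In this section we pass from del Pezzo surfaces to ruled surfaces. We need the
Enriques criterion: \emph{a smooth projective surface over an algebraically closed
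field whose plurigenera all vanish is birational to the product of $\PP^1$ and a
curve.} For arbitrary characteristic, see \cite{Mumford 1969} or
\cite{Badescu 2001}, Chapter 13. The following step is the same as in
\cite{Schroeer 2001}.

\begin{lemma}
\label{ruling}
Let $Z$ be a surface with a nonrational singularity and $H^0(\O_Z(nK_Z))=0$ for all
$n>0$. Then its minimal resolution $X$ has a ruling.
\end{lemma}

\proof
Write $f\co X\ra Z$. The plurigenera of $X$ vanish, and $H^2(\O_Z)=0$ by duality.
By the Leray sequence, $H^1(\O_X)$ surjects onto $H^0(R^1f_*\O_X)\neq 0$. So
$X_{\bar k}$ is birational to $\PP^1\times\overline{B}$ for a smooth proper curve
$\overline{B}$ of genus $h^1(\O_X)>0$. Rational curves do not dominate curves of
positive genus. Consequently the projection $X_{\bar k}\ra\overline{B}$ is a
morphism, and it is the only ruling on $X_{\bar k}$. The subfield
$\bar k(\overline{B})\subset\bar k(X)$ is thus stable under the Galois group, and
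the ruling descends to the perfect field $k$.
\qed

\medskip
A \emph{ruled pair} $(Y,S)$ is a possibly singular surface $Y$, together with a
ruling all of whose fibers are irreducible, and a section $S\subset Y$.

\begin{theorem}
\label{structure}
Let $Z$ be a del Pezzo surface with $\rho(Z)=1$ and a nonrational singularity. Then
$Z$ is the contraction of the section in a ruled pair $(Y,S)$. The surface $Y$ is
obtained from the minimal resolution of $Z$ by contracting the vertical exceptional
curves.
\end{theorem}

\proof
If $nK_Z\sim D\geq 0$ with $n>0$, then $nK_Z^2=K_Z\cdot D\leq 0$, which is false. So
the minimal resolution $f\co X\ra Z$ has a ruling by Lemma \ref{ruling}. The
exceptional curve $E$ is admissible, since $K_X\cdot F^E=K_Z\cdot f_*F<0$. By
Proposition \ref{contraction}, its horizontal part is a section, and the
contraction $X\ra Y$ of its vertical part exists.

Suppose the fiber $X_b$ has $n_b$ components, of which $e_b$ lie in $E$. Then
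$e_b\leq n_b-1$, because $E$ is negative definite. Lemma \ref{bundle} gives
$\rho(X)=2+\sum(n_b-1)$, and $E$ has $1+\sum e_b$ components. So Proposition
\ref{contraction} (ii) reads
$$
\rho(Z)=1+\sum_b(n_b-1-e_b).
$$
Hence $e_b=n_b-1$ for all $b$, and the fibers of $Y$ are irreducible.
\qed

\begin{remark}
\label{partial resolution}
By Lemma \ref{vertical}, the vertical part of $E$ is the largest subcurve whose
formal completion has $H^1(\O)=0$. So $Y\ra Z$ is what \cite{Schroeer 2001} calls
the minimal resolution of nonrational singularities.
\end{remark}

\section{Contractions of ruled pairs}

We now go in the opposite direction. Let $(Y,S)$ be a ruled pair. Its generic fiber
is a projective line, so each Weil divisor is linearly equivalent to a multiple of
$S$ plus a vertical divisor. The fibers being irreducible, $S$ and $F$ span the
rational Weil divisors up to numerical equivalence. In particular,
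$$
K_Y\equiv-2S+\lambda F
$$
for a unique rational number $\lambda=\lambda(Y,S)$. If $Y$ is a $\PP^1$-bundle,
adjunction gives $\lambda=S^2+2g-2$.

\begin{theorem}
\label{criterion}
The section $S\subset Y$ contracts to a del Pezzo surface $Z$ if and only if
$\lambda<0$. In this case $Z$ is projective, $\rho(Z)=1$, and the image of $S$ is
the unique nonrational singularity of $Z$.
\end{theorem}

\proof
Suppose first that the contraction $\pi\co Y\ra Z$ of $S$ exists. Then
$\pi^*\pi_*F=F+aS$ with $a=-1/S^2>0$. This divisor has square $a$. It is positive on
each integral curve other than $S$, for such a curve is horizontal or meets $S$.
Since $K_Z\equiv\lambda\,\pi_*F$, the surface $Z$ is del Pezzo exactly when
$\lambda<0$. Moreover $\rho(Z)\leq 1$, because $\pi_*F$ spans the numerical classes
on $Z$.

It remains to construct the contraction when $\lambda<0$. Let $h\co X\ra Y$ be the
minimal resolution. Write $h^*S=H+V$, where $H$ is the strict transform and
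$V\geq 0$ is exceptional. We have $K_X\cdot V\geq 0$ and $H\cdot V\geq 0$, so the
projection formula gives
\begin{equation}
\label{adjunction}
\lambda-S^2=(K_Y+S)\cdot S=(K_X+H)\cdot(H+V)\geq(K_X+H)\cdot H=2g-2.
\end{equation}
Thus $S^2\leq\lambda<0$. As $h^*S$ is orthogonal to the exceptional curves of $h$,
the union $E$ of these curves with $H$ is negative definite. It is admissible: the
resolution is minimal, $K_X\cdot H=2g-2-H^2>0$, and with $a=-1/S^2$ we have
$$
K_X\cdot F^E=K_Y\cdot(F+aS)=\lambda a<0.
$$
By Proposition \ref{contraction}, $E$ contracts to a projective surface $Z$ whose
only nonrational singularity is the image of $H$. The morphism $X\ra Z$ factors
through $Y$, and projectivity gives $\rho(Z)=1$.
\qed

\section{Elementary transformations and multiplicities}
\label{transformations}

Our next aim is to relate ruled pairs to $\PP^1$-bundles while keeping track of
$\lambda$. We recall the construction from \cite{Schroeer 2001}, Section 4.

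Let $(Y,S)$ be a ruled pair and $y\in Y\setminus S$ a regular closed point, lying
over $b\in B$. Put $d=\deg(b)$ and write $p^*(b)=\mu T$ with $T$ reduced. The curve
$T$ is regular at $y$, because by Lemma \ref{bundle} all fiber components on the
minimal resolution of $Y$ are regular. Blow up $y$. Then, finitely many times and
possibly not at all, blow up a point where the newest exceptional curve meets
another component of the fiber. At each stage the components form a chain beginning
with the strict transform of $T$. Record each center after $y$ by the letter $\sfL$
if it lies on the side of the newest curve facing $T$, and by $\sfR$ otherwise. This
gives a word $w$, which does not begin with $\sfR$, and a morphism $W\ra Y$.

Let $W\ra\widehat{Y}$ be the contraction of all components over $b$ except the last
exceptional curve. It exists by the vertical case of Proposition \ref{contraction},
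applied to a resolution of $W$. With the strict transform $\widehat{S}$ of $S$ we
obtain a ruled pair $(\widehat{Y},\widehat{S})$, the \emph{elementary
transformation} with center $y$ and word $w$. Let $M(w)$ be the matrix product
obtained from $w$ by the substitution below, and define integers $r,s\geq 1$ by the
last equation:
$$
\sfL\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sfR\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\begin{pmatrix}r\\s\end{pmatrix}=M(w)\begin{pmatrix}1\\1\end{pmatrix}.
$$
So $r/s$ is the reduced fraction attached to $w$ in \cite{Schroeer 2001}.

\begin{proposition}
\label{increment}
The fiber of $\widehat{Y}$ over $b$ has multiplicity $\mu r$, and
$$
\lambda(\widehat{Y},\widehat{S})=\lambda(Y,S)+d\,\frac{r+s-1}{\mu r}>\lambda(Y,S).
$$
\end{proposition}

\proof
Choose regular parameters $u,v$ at $y$ such that $u=0$ defines $T$. Over a
neighborhood of $y$, the reduced preimage $\Delta$ of the curve $uv=0$ is at each
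stage a chain with normal crossings, and each center is a node of $\Delta$. Attach
to each component of $\Delta$ the column vector formed by the vanishing orders of
$u$ and $v$ along it. The two columns at the first center form the identity matrix.
Blowing up a node creates a component whose column is the sum of the two columns at
the node. In passing to the next center, the letter $\sfL$ replaces the second
column by this sum, and $\sfR$ replaces the first. These operations are right
multiplication by the above matrices. So the columns at the last center form $M(w)$,
and $u,v$ have orders $r,s$ along the last exceptional curve.

This curve therefore has multiplicity $\mu r$ in the fiber. Under the blowing-up of
a node, $K+\Delta$ pulls back to $K+\Delta$, so the multiplicity of the curve in
$K_{W/Y}$ is $r+s-1$. Since $y\notin S$, we have
$K_W\equiv-2S+\lambda(Y,S)F+K_{W/Y}$. Push this forward to $\widehat{Y}$, where the
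reduced fiber over $b$ is numerically $(d/\mu r)F$.
\qed

\begin{proposition}
\label{factorization}
Each ruled pair $(Y,S)$ arises by finitely many elementary transformations from a
pair $(Y_1,S_1)$ in which $Y_1$ is a $\PP^1$-bundle.
\end{proposition}

\proof
Let $X$ be the minimal resolution of $Y$. Lemma \ref{bundle}, applied to the strict
transform of $S$, gives a morphism $X\ra Y_1$ onto a $\PP^1$-bundle with a section
$S_1$. In each fiber of $X$ exactly one component survives on $Y$. Let $C$ be one of
the finitely many surviving components that are contracted on $Y_1$. Blow up its
image $y_0\in Y_1\setminus S_1$, then its image $y_1$ on the resulting surface, and
so on. All these surfaces are dominated by $X$, so the process stops, with $C$ as the
last exceptional curve. Each $y_j$ with $j>0$ lies on the exceptional curve over
$y_{j-1}$.

Divide the sequence $y_0,y_1,\ldots$ into blocks, starting a new block at each point
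that lies on only one component of the fiber. The first block defines an elementary
transformation $(Y_2,S_2)$ of $(Y_1,S_1)$. The first point of the second block lies
neither on the section nor on a curve contracted to $Y_2$. It thus has a neighborhood
that maps isomorphically into $Y_2\setminus S_2$, and all remaining blowing-ups can be
carried out on $Y_2$. So the second block defines an elementary transformation of
$(Y_2,S_2)$. Continuing, we reach a pair on which $C$ is the reduced fiber. No other
fiber has changed.

Do this for each such $C$. The resulting surface and $Y$ are contractions of the same
curve on a common resolution, hence they coincide.
\qed

\section{The classification}

Putting the pieces together, we obtain the main result of \cite{Schroeer 2001}.

\begin{theorem}
\label{classification}
Let $Z$ be a normal del Pezzo surface over a perfect field, with $\rho(Z)=1$ and a
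nonrational singularity. Let $Y\ra Z$ be the minimal resolution of nonrational
singularities and $S\subset Y$ its exceptional curve.
\begin{enumerate}
\item[(i)] $(Y,S)$ is a ruled pair over a curve of genus $g>0$. There is a sequence of
elementary transformations $(Y_1,S_1),\ldots,(Y_n,S_n)=(Y,S)$ in which $Y_1$ is a
$\PP^1$-bundle.
\item[(ii)] In every such sequence, each $S_i\subset Y_i$ contracts to a projective del
Pezzo surface $Z_i$ with $\rho(Z_i)=1$ and exactly one nonrational singularity.
\item[(iii)] Let $(Y_{n+1},S_{n+1})$ be a further elementary transformation, with
associated numbers $d,\mu,r,s$. Then $S_{n+1}$ contracts to a del Pezzo surface if and
only if
$$
\lambda(Y_n,S_n)+d\,\frac{r+s-1}{\mu r}<0.
$$
This surface again has the properties listed in {\rm (ii)}.
\end{enumerate}
The pairs occurring as $(Y_1,S_1)$ for some $Z$ are exactly the $\PP^1$-bundles over
curves of genus $g>0$ with a section of self-intersection less than $2-2g$.
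\end{theorem}

\proof
Assertion (i) is Theorem \ref{structure}, Remark \ref{partial resolution} and
Proposition \ref{factorization}. Put $\lambda_i=\lambda(Y_i,S_i)$. Proposition
\ref{increment} and Theorem \ref{criterion} give
$$
S_1^2+2g-2=\lambda_1<\lambda_2<\ldots<\lambda_n<0,
$$
and the expression in (iii) is $\lambda_{n+1}$. Applying Theorem \ref{criterion} to
each pair yields (ii) and (iii). Applying it to an arbitrary $\PP^1$-bundle with a
section yields the last statement.
\qed

\section{Surfaces with vanishing plurigenera}

Theorem 2.2 of \cite{Schroeer 2001} assumes only that no positive multiple of $K_Z$ is
effective. For completeness we prove this version as well. As in the original, the idea
is to compare Picard varieties, but Jacobians of smooth curves suffice, and separable
and inseparable coverings need not be distinguished.

\begin{theorem}
Let $Z$ be a surface with a nonrational singularity and $H^0(\O_Z(nK_Z))=0$ for all
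$n>0$. Then the minimal resolution $X$ has a ruling, the horizontal part $H$ of the
exceptional curve is a section, and its image is the only nonrational singularity.
Moreover, $H^1(\O_Z)=0$, and $\Pic(Z)$ is free of finite rank.
\end{theorem}

\proof
The ruling exists by Lemma \ref{ruling}. Vertical connected components of the
exceptional curve give rational singularities by Lemma \ref{vertical}, so $H\neq 0$. By
assumption, $H^0(\O_X(nK_X+nH))=0$ for all $n>0$. In deducing $H\cdot F=1$ from this, we
may take $k$ algebraically closed.

Let $\varphi\co\widetilde{H}\ra B$ be the map from the normalization of $H$. For a
torsion element $\shN\in\Pic(B)$, duality gives $H^2(X,p^*\shN(-H))=0$. Hence both maps in
$$
H^1(B,\shN)=H^1(X,p^*\shN)\lra H^1(H,p^*\shN)\lra H^1(\widetilde{H},\varphi^*\shN)
$$
are surjective. Each component of $\widetilde{H}$ has genus at least $g$. Taking
$\shN=\O_B$, we see that $\widetilde{H}$ is connected of genus $g$, and that
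$\varphi^*\co\Pic^0_B\ra\Pic^0_{\widetilde{H}}$ is bijective on tangent spaces, hence an
\'etale isogeny. A nontrivial $\shN$ in its kernel would give a surjection from a space of
dimension $g-1$ onto one of dimension $g$. So $\varphi^*$ is an isomorphism, and so is its
dual, the norm map. Their composite is multiplication by $\deg\varphi$, whence
$\deg\varphi=1$.

We return to the original field. Since $H$ is a section, restriction to $H$ is injective on
$H^1(\O_X)=H^1(\O_B)$ and on $p^*\Pic(B)$. It is zero on the subgroups
$H^1(\O_Z)\subset H^1(\O_X)$ and $\Pic(Z)\subset\Pic(X)$. So $H^1(\O_Z)=0$, and $\Pic(Z)$
embeds into $\Pic(X)/p^*\Pic(B)$, which is free of finite rank by Lemma \ref{bundle}.
\qed

\medskip
Contracting the vertical exceptional curves by Proposition \ref{contraction}, one gets the
ruling and the section on the minimal resolution of nonrational singularities, as stated in
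\cite{Schroeer 2001}.

\end{document}
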